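\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}
\SelectTips{cm}{}
\usepackage{hyperref}

\title{Local Framings without Local Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ch}{Ch}
\newcommand{\h}{\mathrm{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\dsmash}{\wedge^L}
\newcommand{\Esmash}{\wedge^L_E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
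\newtheorem*{thm}{Theorem}

\begin{document}

\begin{abstract}
Barnes and Roitzheim proved that the action of spectra on the homotopy category of a stable model category descends to $E$--local spectra precisely when all mapping spectra are $E$--local. We give a short proof, for every $E$ and every stable model category, from the Yoneda lemma, one pushout and the universal property of a category of fractions. The same tools give short proofs of their theorems on modular rigidity and on algebraic localisations.
\end{abstract}

\maketitle

\section*{Introduction}

Spectra act on every stable homotopy theory. More precisely, let $\Sp$ be the model category of sequential spectra and let $\C$ be a stable model category. Building on work of Schwede and Shipley \cite{SS02}, Lenhardt \cite{Len12} showed that $\Ho(\C)$ is a closed $\Ho(\Sp)$--module. The action is defined by left Quillen functors $\Sp \to \C$, which are called stable frames. Since one often studies spectra one homology theory $E$ at a time, it is useful to know when the Bousfield localisation $L_E\Sp$ can take the place of $\Sp$.

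The main result of Barnes and Roitzheim's paper on local framings answers this question \cite[Theorems 7.5 and 7.8]{BR11}. It appears below as Theorem \ref{thm:main}.

\begin{thm}[Barnes--Roitzheim]
For any spectrum $E$ and any stable model category $\C$, the following are equivalent.
\begin{enumerate}
\item Every left Quillen functor $\Sp \to \C$ is also a left Quillen functor $L_E\Sp \to \C$.
\item The action of $\Ho(\Sp)$ on $\Ho(\C)$ factors over $\Ho(L_E\Sp)$.
\item The spectrum $R\Map(X,Y)$ is $E$--local for all $X, Y \in \C$.
\end{enumerate}
\end{thm}

The original proof has two substantial parts. The passage from (3) to (1) studies the right adjoint of a frame. It needs the description of the fibrant objects of $L_E\Sp$, the fact that level fibrations between them are $E$--local fibrations \cite[Proposition 3.2]{Roi07}, and Dugger's theorem that Quillen pairs can be tested on fibrations between fibrant objects \cite[Corollary A.2]{Dug01}. The passage from (1) to (2) builds an associativity isomorphism out of frames, and then checks its naturality and coherence by comparing maps of frames.

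Our purpose is to remove both parts. We show that each of the three conditions says that $X \dsmash f$ is invertible for every object $X$ and every $E$--equivalence $f$. For (3) this is the Yoneda lemma. For (2) it is the universal property of $\Ho(L_E\Sp)$, which carries over the existing associativity isomorphism together with its coherence. For (1) it takes one pushout of spectra. We never consider a fibration or a fibrant object of $L_E\Sp$, and we never look inside a frame. Besides elementary model category theory and the left properness of $\Sp$, we use only the model structure $L_E\Sp$ and Lenhardt's action, both of which are needed to state the theorem.

There are other approaches. The equivalence of (1) and (3) can be deduced from the universal property of left Bousfield localisation \cite[Theorem 3.1.6 and Proposition 3.3.18]{Hir03}. The standard proof of that property again tests fibrations between fibrant objects, so this route relocates the first part of the work. The same test is used by Guti\'errez and Roitzheim \cite{GR17}, who extend the theory to Quillen bifunctors of combinatorial model categories. For presentable $\infty$--categories, the analogue of the equivalence of (2) and (3) is part of the theory of modes of Carmeli, Schlank and Yanovski \cite[Section 5.2]{CSY21}. That theory rests on Lurie's tensor product, and it covers neither (1) nor arbitrary $\C$.

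The individual tools used here are classical. The Yoneda argument is the usual one, as in \cite[Theorem 3.1.6]{Hir03}, and the maps $X \dsmash f$ are those which Barnes and Roitzheim invert in \cite{BR15}. Comparing a cofibration with a pushout of its cofibrant approximation is a familiar use of left properness, compare \cite[Proposition 13.2.1]{Hir03}. Our contribution is to show that these tools are enough.

As applications, we reprove the other two theorems announced in the introduction of \cite{BR11}: modular rigidity (Theorem \ref{thm:rigid}) and the classification of algebraic localisations (Theorem \ref{thm:alg}).

\subsection*{Organisation}
Section \ref{sec:loc} fixes notation for $E$--local spectra and records the universal property that we need. Section \ref{sec:pushout} contains the pushout argument, and Section \ref{sec:frames} states Lenhardt's results. The main theorem is proved in Section \ref{sec:main}, and the applications follow in Section \ref{sec:app}.

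\section{Localising spectra at \texorpdfstring{$E$}{E}}\label{sec:loc}

We give $\Sp$ the stable model structure, which is left proper \cite[Theorem 2.3]{BF78}. The homotopy category of a model category is obtained by formally inverting the weak equivalences, so it has the same objects. We write $[-,-]$ for morphisms in $\Ho(\Sp)$ and $\sph$ for the sphere spectrum.

\begin{definition}
A morphism $f$ of $\Sp$ or $\Ho(\Sp)$ is an \textbf{$E$--equivalence} if $E_*(f)$ is an isomorphism. A spectrum $Z$ is \textbf{$E$--local} if $[f,Z]$ is a bijection for every $E$--equivalence $f$.
\end{definition}

The stable model category $L_E\Sp$ has the same underlying category and cofibrations as $\Sp$, and its weak equivalences are the $E$--equivalences, see \cite{Bou79} and \cite[Remark 3.12]{GJ98}. We write $[-,-]^E$ for morphisms in its homotopy category and
\[
\gamma \colon \Ho(\Sp) \longrightarrow \Ho(L_E\Sp)
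\]
for the canonical functor, which is the identity on objects. Every morphism of $\Ho(\Sp)$ is isomorphic to a map between cofibrant spectra, so $\gamma$ inverts all $E$--equivalences. The next two lemmas are standard.

\begin{lemma}\label{lem:descent}
Let $\mathcal{A}$ and $\mathcal{T}$ be categories. A functor $\mathcal{A} \times \Ho(\Sp)^n \to \mathcal{T}$ which inverts $E$--equivalences in each spectrum variable factors uniquely over $\mathcal{A} \times \Ho(L_E\Sp)^n$. A natural transformation between two such functors is also natural for the factorisations. The same holds for contravariant variables.
\end{lemma}

\begin{proof}
For a functor of a single spectrum variable, the factorisation is the universal property of inverting the weak equivalences of $L_E\Sp$. Every morphism of $\Ho(L_E\Sp)$ is a composite of maps of spectra and inverses of such maps. Naturality squares can be composed and inverted, which gives the second claim. In general we treat one variable at a time, regarding a morphism in the other variables as a natural transformation.
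\end{proof}

For example, $E$--equivalences are stable under smashing with any spectrum. Hence the smash product of $\Ho(\Sp)$ descends to a product $\Esmash$ on $\Ho(L_E\Sp)$, whose coherence isomorphisms are the images under $\gamma$ of the original ones. This is the usual monoidal structure on $\Ho(L_E\Sp)$, and $\gamma$ is strictly monoidal.

\begin{lemma}\label{lem:local}
If $Z$ is $E$--local, then $\gamma \colon [K,Z] \to [K,Z]^E$ is a bijection for all $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:descent}, $[-,Z]$ is a functor on $\Ho(L_E\Sp)$ and the given map is natural there. The element $\id_Z \in [Z,Z]$ determines a natural map $[-,Z]^E \to [-,Z]$. Both composites fix $\id_Z$, so they are identities by the Yoneda lemma.
\end{proof}

\section{A model category lemma}\label{sec:pushout}

The derived functor $LF$ of a left Quillen functor $F$ directly controls $F$ only on cofibrant objects. To show that $F$ remains left Quillen after localising, we must also handle cofibrations whose source is not cofibrant. We do so with Ken Brown's lemma \cite[Lemma 1.1.12]{Hov99}: a functor between model categories which takes trivial cofibrations to weak equivalences preserves weak equivalences between cofibrant objects.

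\begin{lemma}\label{lem:pushout}
Let $F \colon \M \to \C$ be a left Quillen functor with $\M$ left proper, and let $i \colon A \to B$ be a cofibration in $\M$. If $LF(i)$ is an isomorphism, then $F(i)$ is a trivial cofibration.
\end{lemma}

\begin{proof}
Choose a weak equivalence $A' \to A$ with $A'$ cofibrant. Factor $A' \to B$ as a cofibration $i' \colon A' \to B'$ followed by a weak equivalence, and form the pushout $P$.
\[
\xymatrix{
A' \ar[r]^{i'} \ar[d]_{\sim} & B' \ar[d] \ar[dr]^{\sim} & \\
A \ar[r]_{j} & P \ar[r]_{q} & B
}
\]
Here $i = qj$. The cofibration $F(i')$ represents $LF(i)$, so it is trivial. Hence so is its pushout $F(j)$.

By left properness $B' \to P$ is a weak equivalence, and therefore so is $q$. As $j$ and $i$ are cofibrations, $P$ and $B$ are cofibrant in the model category $A \downarrow \M$ of objects under $A$. Ken Brown's lemma for the composite $A \downarrow \M \to \M \to \C$ shows that $F(q)$ is a weak equivalence. So the cofibration $F(i) = F(q)F(j)$ is trivial.
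\end{proof}

\section{Stable frames and the action of spectra}\label{sec:frames}

From now on $\C$ is a stable model category, and $[-,-]^\C$ denotes morphisms in $\Ho(\C)$.

\begin{definition}
A \textbf{stable frame} on $X \in \C$ is a left Quillen functor $F \colon \Sp \to \C$ with $F(\sph) \cong X$ in $\Ho(\C)$.
\end{definition}

In \cite{Len12} and \cite{BR11} these functors are encoded as cospectra of cosimplicial objects, but we will not need that description. We use the following form of \cite[Theorems 1.2 and 7.3]{Len12}, which involves no localisation. Modules and module functors are meant in the sense of \cite[Section 4.1]{Hov99}.

\begin{theorem}[Lenhardt]\label{thm:len}
The category $\Ho(\C)$ is a closed $\Ho(\Sp)$--module. In particular, there are natural bijections
\begin{equation}\label{eq:adj}
[K, R\Map(X,Y)] \cong [X \dsmash K, Y]^\C \cong [X, Y^K]^\C .
\end{equation}
This structure has the following properties.
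\begin{enumerate}
\item[(a)] Every object $X$ has a stable frame.
\item[(b)] If $F$ is any stable frame on $X$, then $LF \cong X \dsmash -$.
\item[(c)] The derived functor of a left Quillen functor between stable model categories is a $\Ho(\Sp)$--module functor.
\end{enumerate}
\end{theorem}

By uniqueness of adjoints, $R\Map(X,-)$ is the derived right adjoint of any stable frame on $X$. So these are the homotopy mapping spectra of \cite{BR11}.

\section{Stably \texorpdfstring{$E$}{E}--familiar model categories}\label{sec:main}

We follow the terminology of \cite[Section 7]{BR11}.

\begin{definition}
A stable frame is \textbf{$E$--local} if it is left Quillen as a functor $L_E\Sp \to \C$. If all stable frames have this property, then $\C$ is \textbf{stably $E$--familiar}. The action of $\Ho(\Sp)$ \textbf{factors over} $\Ho(L_E\Sp)$ if it is isomorphic to the restriction along $\gamma$ of a $\Ho(L_E\Sp)$--module structure on $\Ho(\C)$.
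\end{definition}

We first treat one object at a time.

\begin{proposition}\label{prop:frame}
For a stable frame $F$ on $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] The frame $F$ is $E$--local.
\item[(ii)] The map $X \dsmash f$ is an isomorphism for every $E$--equivalence $f$.
\item[(iii)] The spectrum $R\Map(X,Y)$ is $E$--local for every $Y \in \C$.
\end{enumerate}
In this case the derived functor $\overline{F}$ of $F \colon L_E\Sp \to \C$ satisfies $\overline{F} \gamma \cong X \dsmash -$.
\end{proposition}

\begin{proof}
Recall that $LF \cong X \dsmash -$. If (i) holds, then $F$ takes $E$--equivalences between cofibrant spectra to weak equivalences by Ken Brown's lemma, which gives (ii). Conversely, $F$ preserves the cofibrations of $L_E\Sp$. If (ii) holds, then it preserves the trivial ones by Lemma \ref{lem:pushout} applied to $\M = \Sp$.

The adjunction (\ref{eq:adj}) identifies $[f, R\Map(X,Y)]$ with $[X \dsmash f, Y]^\C$. By the Yoneda lemma, the latter is a bijection for all $Y$ if and only if $X \dsmash f$ is an isomorphism. So (ii) and (iii) are equivalent.

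Finally, a cofibrant replacement functor for $\Sp$ is also one for $L_E\Sp$, so $\overline{F}\gamma \cong LF$.
\end{proof}

\begin{theorem}\label{thm:main}
For any spectrum $E$ and any stable model category $\C$, the following are equivalent.
\begin{enumerate}
\item The model category $\C$ is stably $E$--familiar.
\item The action of $\Ho(\Sp)$ on $\Ho(\C)$ factors over $\Ho(L_E\Sp)$.
\item The spectrum $R\Map(X,Y)$ is $E$--local for all $X, Y \in \C$.
\end{enumerate}
If they hold, then exactly one $\Ho(L_E\Sp)$--module structure $\Esmash$ on $\Ho(\C)$ restricts strictly to the given action. It is closed, and $X \Esmash -$ is the derived functor of any stable frame $L_E\Sp \to \C$ on $X$.
\end{theorem}

\begin{proof}
Every object has a stable frame, so by Proposition \ref{prop:frame} both (1) and (3) are equivalent to the statement
\begin{equation}\tag{$*$}
X \dsmash f \text{ is an isomorphism for all } X \in \C \text{ and all $E$--equivalences } f.
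\end{equation}
Condition (2) implies ($*$) because $\gamma$ inverts $E$--equivalences.

Now assume ($*$). By Lemma \ref{lem:descent} the action factors uniquely as a functor
\[
- \Esmash - \colon \Ho(\C) \times \Ho(L_E\Sp) \longrightarrow \Ho(\C).
\]
By the same lemma, the given isomorphisms $(X \dsmash K) \dsmash L \cong X \dsmash (K \dsmash L)$ are natural for $K, L \in \Ho(L_E\Sp)$. We keep these and the given unit isomorphisms, as we must if the restriction is to be strict. The pentagon and unit diagrams for $\Esmash$ then have the same objects and the same arrows in $\Ho(\C)$ as those for $\dsmash$, so they commute. This proves (2) and uniqueness.

It remains to prove the last sentence. By ($*$), (\ref{eq:adj}) and the Yoneda lemma, the cotensor $Y^K$ inverts $E$--equivalences in $K$, so it descends as well. Using (3) and Lemma \ref{lem:local}, the bijections (\ref{eq:adj}) become
\[
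[K, R\Map(X,Y)]^E \cong [X \Esmash K, Y]^\C \cong [X, Y^K]^\C .
\]
They are natural for $K \in \Ho(L_E\Sp)$ by Lemma \ref{lem:descent}, so the module is closed. Likewise, the isomorphism $\overline{F}\gamma \cong X \dsmash -$ of Proposition \ref{prop:frame} descends to $\overline{F} \cong X \Esmash -$.
\end{proof}

The following criterion is stated in \cite[Corollary 7.9]{BR11} for ring spectra $E$. It holds for all $E$.

\begin{corollary}
A stable model category $\C$ is stably $E$--familiar if and only if $R\Map(X,X)$ is $E$--local for every $X \in \C$.
\end{corollary}

\begin{proof}
The spectrum $R\Map(X,Y)$ is a retract of $R\Map(X \vee Y, X \vee Y)$, and retracts of $E$--local spectra are $E$--local.
\end{proof}

\section{Applications}\label{sec:app}

Both applications start from the same observation. The identity $\Sp \to L_E\Sp$ is a stable frame on $\sph$, so Theorem \ref{thm:len}(b) gives a natural isomorphism
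\begin{equation}\label{eq:gamma}
\gamma(K) \cong \sph \dsmash K \quad \text{in } \Ho(L_E\Sp).
\end{equation}

\subsection{Modular rigidity}

The next result was proved for smashing localisations in \cite[Theorem 9.5]{BR11}, using Morita theory. Barnes and Roitzheim removed the smashing hypothesis in \cite{BR15}. The idea of taking a frame on the image of the sphere is theirs.

\begin{theorem}\label{thm:rigid}
Let $E$ be any spectrum and let $\Phi \colon \Ho(L_E\Sp) \to \Ho(\C)$ be an equivalence of categories. Then $\Phi$ is isomorphic to the left derived functor of a Quillen equivalence if and only if it can be made a $\Ho(\Sp)$--module functor.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:len}(c). For the other, let $\Phi$ be a module functor and let $F$ be a stable frame on $X = \Phi(\sph)$. By (\ref{eq:gamma}),
\[
X \dsmash K \cong \Phi(\sph \dsmash K) \cong \Phi\gamma(K)
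\]
naturally in $K$. So $X \dsmash -$ inverts $E$--equivalences. By Proposition \ref{prop:frame}, $F$ is left Quillen on $L_E\Sp$ and $\overline{F}\gamma \cong \Phi\gamma$. Lemma \ref{lem:descent} gives $\overline{F} \cong \Phi$. As this is an equivalence, $F$ is a Quillen equivalence \cite[Proposition 1.3.13]{Hov99}.
\end{proof}

\subsection{Algebraic localisations}

We call a stable model category \textbf{algebraic} if a zig-zag of Quillen equivalences of stable model categories connects it to a $\ch(\bZ)$--model category. Chain complexes carry the projective model structure. One has to allow Quillen equivalences here because the underlying category of $L_E\Sp$ is not additive. One also has to exclude $E \simeq *$, for which $L_E\Sp$ is Quillen equivalent to the zero category.

The following is \cite[Theorem 9.15]{BR11}. The proof given there uses Guti\'errez's computation of the localisations of Eilenberg--MacLane spectra \cite{Gut10}, which we replace by a single Steenrod operation. Our first step, factoring the action over the derived category of $\bZ$, also appears in \cite{IRW}. The ``if'' direction is well known, see \cite{Shi07}.

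\begin{theorem}\label{thm:alg}
Let $E \not\simeq *$. Then $L_E\Sp$ is algebraic if and only if $L_E = L_{\h\bQ}$, that is, if and only if the $E$--equivalences are the rational equivalences.
\end{theorem}

\begin{proof}
Suppose that a zig-zag induces an equivalence $\Psi \colon \Ho(\D) \to \Ho(L_E\Sp)$, where $\D$ is a $\ch(\bZ)$--model category. By Theorem \ref{thm:len}(c), $\Psi$ commutes with the action of spectra. Choose a cofibrant $X$ with $\Psi(X) \cong \sph$, and a stable frame $F$ on $\bZ \in \ch(\bZ)$. Then $X \otimes F(-)$ is a stable frame on $X$, so by (\ref{eq:gamma})
\[
\gamma \cong \Psi(X \dsmash -) \cong \Psi(X \otimes^L LF(-)).
\]
Let $u \colon \sph \to R\Map(\bZ, LF(\sph))$ be the unit of the derived adjunction. The homotopy groups of its target are the graded endomorphisms of $\bZ$ in the derived category, and $u$ corresponds to the identity. So $u$ is the unit map $\sph \to \h\bZ$. By the triangle identity $LF(u)$ is a split monomorphism, and hence so is $\gamma(u)$. By Lemma \ref{lem:descent}, every functor which inverts $E$--equivalences takes $u$ to a split monomorphism, or to a split epimorphism if it is contravariant.

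We claim that $E \dsmash \h\bF_p \simeq *$ for every prime $p$. If not, the K\"unneth formula shows that every $E$--acyclic spectrum has trivial mod $p$ homology. So $H^*(-;\bF_p)$ inverts $E$--equivalences, and
\[
u^* \colon H^*(\h\bZ;\bF_p) \longrightarrow H^*(\sph;\bF_p) = \bF_p
\]
has a section as a map of modules over the Steenrod algebra. Thus $P^1$ (or $Sq^2$ if $p=2$) vanishes on the generator of $H^0(\h\bZ;\bF_p)$, and so on the mod $p$ reduction of every integral cohomology class. This is false, since it takes a generator $x \in H^2(\mathbb{C}P^\infty;\bF_p)$ to $x^p \neq 0$.

By the claim, every prime acts invertibly on $E \dsmash \h\bZ$. Applying the functor $E \dsmash -$ to $u$ shows that $E$ is a retract of this spectrum, so $E$ is rational. Hence $E_*(K) \cong \pi_*(E) \otimes_\bQ H_*(K;\bQ)$ with $\pi_*(E) \neq 0$, and $L_E = L_{\h\bQ}$.

Conversely, let $F$ be a stable frame on $\bQ$ in the $\ch(\bZ)$--model category $\ch(\bQ)$. Applying $LF$ to homotopy classes gives a map of homology theories
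\[
\pi_*(K) \otimes \bQ \longrightarrow H_*(LF(K)).
\]
It is an isomorphism for $K = \sph$ by Serre's finiteness theorem, and hence for all $K$. By Proposition \ref{prop:frame}, $F$ is left Quillen on $L_{\h\bQ}\Sp$. Since $\pi_* R\Map(\bQ,C) \cong H_*(C)$, the derived unit induces $\pi_*(K) \to \pi_*(K) \otimes \bQ$ and so is a rational equivalence. The same formula shows that the derived right adjoint reflects isomorphisms. Thus $F \colon L_{\h\bQ}\Sp \to \ch(\bQ)$ is a Quillen equivalence.
\end{proof}

\begin{thebibliography}{CSY21}

\bibitem[BR11]{BR11} D.~Barnes and C.~Roitzheim, \emph{Local framings}, New York J. Math. \textbf{17} (2011), 513--552; arXiv:1103.0400.

\bibitem[BR15]{BR15} D.~Barnes and C.~Roitzheim, \emph{Homological localisation of model categories}, Appl. Categ. Structures \textbf{23} (2015); arXiv:1212.2022.

\bibitem[Bou79]{Bou79} A.~K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

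\bibitem[BF78]{BF78} A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of $\Gamma$--spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. \textbf{658}, Springer, 1978, 80--130.

\bibitem[CSY21]{CSY21} S.~Carmeli, T.~M. Schlank and L.~Yanovski, \emph{Ambidexterity and height}, Adv. Math. \textbf{385} (2021); arXiv:2007.13089.

\bibitem[Dug01]{Dug01} D.~Dugger, \emph{Replacing model categories with simplicial ones}, Trans. Amer. Math. Soc. \textbf{353} (2001), 5003--5027.

\bibitem[GJ98]{GJ98} P.~G. Goerss and J.~F. Jardine, \emph{Localization theories for simplicial presheaves}, Canad. J. Math. \textbf{50} (1998), 1048--1089.

\bibitem[Gut10]{Gut10} J.~J. Guti\'errez, \emph{Homological localizations of Eilenberg--MacLane spectra}, Forum Math. \textbf{22} (2010), 349--356.

\bibitem[GR17]{GR17} J.~J. Guti\'errez and C.~Roitzheim, \emph{Bousfield localisations along Quillen bifunctors}, Appl. Categ. Structures \textbf{25} (2017); arXiv:1411.0500.

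\bibitem[Hir03]{Hir03} P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. \textbf{99}, Amer. Math. Soc., 2003.

\bibitem[Hov99]{Hov99} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math. Soc., 1999.

\bibitem[IRW]{IRW} J.~Ishak, C.~Roitzheim and J.~Williamson, \emph{Levels of algebraicity in stable homotopy theories}, arXiv:2110.03138.

\bibitem[Len12]{Len12} F.~Lenhardt, \emph{Stable frames in model categories}, J. Pure Appl. Algebra \textbf{216} (2012), 1080--1091. Theorem numbers refer to the preprint arXiv:1002.2837.

\bibitem[Roi07]{Roi07} C.~Roitzheim, \emph{Rigidity and exotic models for the $K$--local stable homotopy category}, Geom. Topol. \textbf{11} (2007), 1855--1886.

\bibitem[SS02]{SS02} S.~Schwede and B.~Shipley, \emph{A uniqueness theorem for stable homotopy theory}, Math. Z. \textbf{239} (2002), 803--828.

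\bibitem[Shi07]{Shi07} B.~Shipley, \emph{$H\mathbb{Z}$--algebra spectra are differential graded algebras}, Amer. J. Math. \textbf{129} (2007), 351--379.

\end{thebibliography}

\end{document}
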